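\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A short proof of the Paquette--Schiffler theorem]
{A short proof of the Paquette--Schiffler theorem on orbit cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act freely on the arcs of a triangulated surface. Paquette
and Schiffler proved that the cluster algebra of orbits equals a generalized
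cluster algebra defined by explicit exchange polynomials on the quotient
orbifold. We give a short proof of this theorem in its full generality. The
exchange relations are read off from a symmetric hyperbolic structure, and the
sign of one index coordinate identifies orbit mutations with flips of the
orbifold.
\end{abstract}

\maketitle

\section{Introduction}

A marked surface $(S,M)$ with a tagged triangulation $T$ determines a cluster
algebra in the sense of Fomin and Zelevinsky \cite{FZ,FST} and a cluster category
$\C$ \cite{Amiot,LF}. Flips of triangulations correspond to mutations of clusters
and to mutations of cluster-tilting objects.

Paquette and Schiffler \cite{PS} consider a group $G$ of symmetries acting freely
on the arcs of $T$, and they attach two algebras to this action. The first, $\A_G$,
is obtained by mutating whole $G$-orbits in $\C$, taking the corresponding cluster
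variables, and identifying the initial variables along each orbit. The second,
$\A(S_G,M_G,\Orb)$, is defined on the quotient orbifold by a list of exchange
polynomials. Their main theorem \cite[Theorem 7.6]{PS} states that the two algebras
are equal. This is not ordinary folding, because two arcs of one orbit may be sides
of the same triangle, and then their mutations do not commute.

The proof in \cite{PS} has two parts. To show that orbit mutation is unique, it
constructs a cluster category for the orbit quiver, together with a precovering
functor from $\C$ and an adjoint \cite[Section 3 and Proposition 7.5]{PS}. To find
the exchange relations, it examines how the sides of a quadrilateral in $S$ can
coincide or share an orbit, treats the actions with a single orbit separately, and
computes along explicit sequences of mutations \cite[Section 5]{PS}.

\medskip

In this paper we replace both parts, and we use none of the results of \cite{PS}.
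Uniqueness follows in a few lines from the fact that a rigid object is determined
by its index, see Proposition \ref{prop unique}. For the exchange relations, we
make the case distinction in the orbifold, where there are only four possibilities
for the faces along an arc, and we compute with lambda lengths, for which
coincidences among sides do not matter. The computation consists of three Ptolemy
relations and two horocycle lengths, see Proposition \ref{prop exchange}. An
induction then gives the result, Theorem \ref{thm main}. No second cluster category
and no explicit sequence of mutations is needed, and none of the results we quote
involves a group action or an orbifold.

\medskip

Several ingredients have antecedents. The trinomial relation at an orbifold point,
and its derivation in a covering polygon, are due to Chekhov and Shapiro
\cite{ChSh}; see also \cite{LV} for points of order three and \cite{BKKKY} for
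tagged arcs on such orbifolds. The description of a change of tags by conjugate
horocycles is due to Fomin and Thurston \cite{FT}. Mutations like those at a
puncture of isotropy two are also studied in \cite{Kaufman,LLMP}. Rigid and
cluster-tilting objects that are stable under a group are treated in
\cite{Demonet,ZH}. Proposition \ref{prop unique} is an equivariant form of the
familiar fact that a wall of the $g$-vector fan has two sides, compare \cite{DIJ},
and the device of adding summands until two indices agree appears in the proof of
\cite[Corollary 4.4]{CKLP}.

Section \ref{sect prelim} states the results we quote. Section \ref{sect orbit}
deals with orbit mutation, Section \ref{sect orbifold} with the quotient orbifold,
and Section \ref{sect exchange} with its exchange polynomials. The theorem is proved
in Section \ref{sect main}.

\section{Preliminaries}\label{sect prelim}

Throughout, $S$ is a compact connected oriented surface and $M$ is a finite nonempty
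set of marked points meeting every boundary component. Interior marked points are
called punctures. As in \cite{PS}, we exclude the spheres with at most three
punctures, the monogons with at most one puncture, the unpunctured bigon and
triangle, and the once-punctured torus.

\subsection{Tagged triangulations}\label{sect tagged}
We follow \cite[Sections 7 and 9]{FST}. If an arc $\alpha$ is the loop of a
self-folded triangle, let $\iota(\alpha)$ be the radius of that triangle, notched at
the enclosed puncture and plain at the other end. For any other arc, let
$\iota(\alpha)$ be $\alpha$ tagged plain. For a set $P$ of punctures, let $\alpha_P$
be $\iota(\alpha)$ with its tags at $P$ switched. The tagged triangulations are the
sets
\[\Delta_P=\{\alpha_P\mid\alpha\in\Delta\},\]
where $\Delta$ is an ideal triangulation. One recovers $\Delta$ from $\Delta_P$ by
forgetting the tags and drawing the loop around each puncture at which both tags
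occur. Adding such a puncture to $P$, or removing it, interchanges the tagged arcs
given by the loop and the radius and leaves the set $\Delta_P$ unchanged.

We fix a tagged triangulation $T$. A tagged triangulation, and each of its arcs, is
called \emph{reachable} if it is obtained from $T$ by flips. By
\cite[Proposition 7.10]{FST}, all tagged triangulations are reachable unless $S$ is
closed with one puncture. In that case all tags in a triangulation agree, and the
reachable triangulations are those with the same tag as $T$.

The cluster variables $x_\gamma$ of the coefficient-free cluster algebra of $(S,M)$
are in bijection with the reachable tagged arcs $\gamma$, and mutations correspond
to flips \cite{FST,FT}. Each $x_\gamma$ is a Laurent polynomial in the initial
cluster $\mathbf{x}=(x_\gamma)_{\gamma\in T}$.

\subsection{Lambda lengths}
A \emph{decorated structure} is a complete hyperbolic metric of finite area on
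$S\setminus M$ with geodesic boundary, together with a horocycle at each marked
point, taken up to isotopy. The lambda length of an arc $\gamma$ is
$\lambda(\gamma)=e^{l/2}$, where $l$ is the signed length of its geodesic between
the two horocycles. We always require boundary segments to have lambda length $1$.
We use the following facts from \cite{Penner} and \cite[Chapters 7 and 8]{FT}.

\begin{itemize}
\item[(L1)] If an ideal quadrilateral in the hyperbolic plane has consecutive sides
of lambda lengths $a_1,a_2,a_3,a_4$, then the product of the lambda lengths of its
diagonals is $a_1a_3+a_2a_4$.
\item[(L2)] If an ideal triangle has sides of lambda lengths $a_1,a_2,a_3$, then the
horocyclic segment between the first two sides has length $a_3/(a_1a_2)$.
\item[(L3)] If the horocycle at a puncture has length $h$, its \emph{conjugate} is the
horocycle of length $1/h$. A notched end is, by definition, measured from the
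conjugate horocycle. Notching one end therefore multiplies the lambda length by $h$.
\item[(L4)] For any positive numbers $(t_\gamma)_{\gamma\in T}$, exactly one decorated
structure has $\lambda(\gamma)=t_\gamma$ for all $\gamma\in T$. In this structure,
the lambda length of any reachable tagged arc $\delta$ is the value of $x_\delta$ at
$(t_\gamma)_{\gamma\in T}$.
\end{itemize}

In a self-folded triangle with loop $\ell$ and radius $r$, (L2) gives
$h=\lambda(\ell)/\lambda(r)^2$ at the enclosed puncture. Hence (L3) yields
\begin{equation}\label{eq loop}
\lambda(\ell)=\lambda(\iota(\ell))\,\lambda(r).
\end{equation}

\subsection{Cluster categories}
We work over an algebraically closed field. Let $Q$ be the quiver of $T$ and $W$ a
Jacobi-finite non-degenerate potential on $Q$. In \cite{PS}, $W$ is the Labardini
potential. Its non-degeneracy, for which see \cite{LF,GLS}, is part of the setting
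there as well, since it allows objects to be read as cluster variables.

The cluster category $\C=\C(Q,W)$ is a Hom-finite Krull--Schmidt $2$-Calabi--Yau
triangulated category with a cluster-tilting object
$U=\bigoplus_{\gamma\in T}U_\gamma$, see \cite{Amiot}. Cluster-tilting objects are
taken to be basic and up to isomorphism. We need three facts.

\begin{itemize}
\item[(C1)] The assignment $\gamma\mapsto U_\gamma$ extends to a bijection from the
reachable tagged arcs to the indecomposable summands of the iterated mutations of
$U$. It sends a reachable triangulation $R$ to a cluster-tilting object
$U_R=\bigoplus_{\gamma\in R}U_\gamma$ and flips to mutations, and the cluster variable
of $U_\gamma$ is $x_\gamma$. This is \cite[Corollaries 3.5 and 4.4]{CKLP} combined
with Subsection \ref{sect tagged}.
\item[(C2)] Let $D\oplus Y$ be cluster-tilting, and let $Y\to D'\to Y^*\to Y[1]$ be a
triangle whose first map is a minimal left $\add D$-approximation. Then
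$\add(D\oplus Y^*)$ is cluster-tilting \cite[5.1]{IY}.
\item[(C3)] Let $H$ be cluster-tilting. Every object $X$ lies in a triangle
$H_1\to H_0\to X\to H_1[1]$ with $H_0,H_1\in\add H$. The \emph{index}
$\ind X=[H_0]-[H_1]$ is a well-defined element of the free abelian group on the
indecomposable summands of $H$. Two rigid objects with the same index are isomorphic
\cite[Section 2.3]{DK}.
\end{itemize}

\section{Mutation of $G$-orbits}\label{sect orbit}

From now on, $G$ is an \emph{admissible} group: a group of orientation-preserving
mapping classes of $(S,M)$ that preserves $T$, with its tags, and acts freely on the
arcs of $T$. The potential $W$ is assumed to be $G$-invariant.

Each $g\in G$ is an automorphism of $(Q,W)$ and so induces a triangle autoequivalence
of $\C$. We have
\begin{equation}\label{eq equivariant}
gU_\gamma\cong U_{g\gamma}\qquad\text{for every reachable }\gamma.
\end{equation}
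Indeed, this holds for $\gamma\in T$, and it propagates by (C1) because $g$ preserves
both flips and mutations.

An object $X$ is \emph{$G$-stable} if $gX\cong X$ for all $g\in G$. Let $H=D\oplus Y$
be a $G$-stable cluster-tilting object, where $Y$ is the sum of one orbit of
indecomposable summands. The cluster-tilting object $\mu_Y(H)$ provided by (C2) is
the \emph{orbit mutation} of $H$ at $Y$.

\begin{Prop}\label{prop unique}
The object $\mu_Y(H)$ is the unique $G$-stable cluster-tilting object that has $D$ as
a summand and is different from $H$.
\end{Prop}

\begin{proof}
Minimal approximations are unique, so $\mu_Y(H)$ is $G$-stable. If $Y^*$ were in
$\add H$, the triangle in (C2) would split and $Y$ would lie in $\add D$. Thus
$\mu_Y(H)\ne H$.

Let $X$ be a $G$-stable rigid object having $D$ as a summand. Its index with respect
to $H$ is $G$-invariant, so it has the same coefficient $a(X)$ at all indecomposable
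summands of $Y$. We claim that the sign of $a(X)$, taken in $\{+,0,-\}$, determines
$\add X$. If $X'$ is a second such object with the same sign, choose positive
integers $n,n'$ with $n\,a(X)=n'a(X')$. Then
$n\ind X-n'\ind X'=[D_2]-[D_1]$ for some $D_1,D_2\in\add D$. The rigid objects
$X^n\oplus D_1$ and $(X')^{n'}\oplus D_2$ have the same index. They are isomorphic by
(C3), and the claim follows.

The sign $+$ is that of $H$. The sign $0$ is that of $D$, which is not
cluster-tilting. This leaves room for only one more cluster-tilting object.
\end{proof}

Let $\X_G$ be the set of indecomposable summands of the objects obtained from $U$ by
sequences of orbit mutations. Let $s$ be the number of orbits in $T$, and let
\[F\colon\Z[\mathbf{x}^{\pm1}]\to\Z[y_1^{\pm1},\dots,y_s^{\pm1}]\]
be the ring homomorphism sending every variable of the $i$-th orbit to $y_i$. It is
part of Theorem \ref{thm main} that every object of $\X_G$ is of the form
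$U_\gamma$. The \emph{cluster algebra of orbits} $\A_G$ is the ring generated by
$F(\X_G)=\{F(x_\gamma)\mid U_\gamma\in\X_G\}$.

\section{The quotient orbifold}\label{sect orbifold}

\subsection{Triangulations and their lifts}
Write $T=\Delta^0_{P^0}$, where $P^0$ is the set of punctures at which all tags are
notched. Both $\Delta^0$ and $P^0$ are $G$-stable. Make each triangle of $\Delta^0$
equilateral with unit sides, and let $G$ act by the homeomorphisms that are isometric
on every triangle. An element $g\neq1$ fixes no interior point of an arc, by
admissibility. It fixes no boundary point either, since it would then fix a triangle
pointwise, and hence all of $S$. So the only points with nontrivial stabilizer are
punctures and centers of triangles, and the latter have stabilizers of order $3$.

Thus $\pi\colon S\to S_G=S/G$ is a branched covering of oriented surfaces. Put
$M_G=\pi(M)$. The branch points outside $M_G$ form the set $\Orb$ of \emph{orbifold
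points}. The \emph{isotropy} $m_b$ of a puncture $b$ of $S_G$ is the branching order
over $b$, and $b$ is \emph{ordinary} if $m_b=1$.

\begin{Lemma}\label{lem small}
The orbifold is not a monogon in which the only interior point of $M_G\cup\Orb$ is an
ordinary puncture. Nor is it a sphere on which $M_G\cup\Orb$ consists of two ordinary
punctures and one further point.
\end{Lemma}

\begin{proof}
Otherwise $\pi$ restricts to a connected unbranched covering of the disk, or of the
sphere minus the third point. Then $G$ is trivial, $\Orb$ is empty, and $(S,M)$ is
one of the excluded surfaces.
\end{proof}

Arcs of the orbifold avoid $\Orb$ and are taken up to isotopy relative to
$M_G\cup\Orb$. An \emph{ideal triangulation} is a system of arcs that cuts $S_G$ into
triangles with no point of $M_G\cup\Orb$ inside, and \emph{orbifold monogons}, whose
only such point is one orbifold point. An example is $\pi(\Delta^0)$.

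A self-folded triangle, as well as its loop and its radius, is called \emph{special}
if the enclosed puncture is ordinary. By Lemma \ref{lem small}, a special loop is not
a boundary segment and bounds only one special triangle. We define $\iota(\alpha)$,
$\alpha_P$ and the \emph{tagged triangulations} $\Delta_P$ of the orbifold as in
Subsection \ref{sect tagged}, except that only special loops are replaced by notched
radii. We put $T_G=\pi(\Delta^0)_{\pi(P^0)}$.

For a tagged triangulation $V$ of the orbifold, let $\widetilde V$ be the set of all
lifts of its arcs to $S$, with the inherited tags.

\begin{Lemma}\label{lem lift}
Let $V=\Delta_P$. Then $\pi^{-1}(\Delta)$ is an ideal triangulation of $(S,M)$ whose
self-folded triangles are the lifts of the special triangles of $\Delta$.
Consequently $\widetilde V=\pi^{-1}(\Delta)_{\pi^{-1}(P)}$ is a $G$-stable tagged
triangulation, and its orbits are in bijection with the arcs of $V$. In particular
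$\widetilde{T_G}=T$.
\end{Lemma}

\begin{proof}
An open triangle of $\Delta$ lifts homeomorphically, and each component over an
orbifold monogon is a triangle covering it three times. So the lifted curves cut $S$
into triangles. An unpunctured monogon or bigon cannot be cut into triangles, so these
curves are pairwise non-isotopic arcs, and they form an ideal triangulation.

A puncture lies inside a self-folded triangle if and only if exactly one end of an arc
is incident to it. The number of ends at a point over $b$ is $m_b$ times the number of
ends at $b$. This proves the statement on self-folded triangles, and the rest follows
because $G$ is transitive on the lifts of an arc.
\end{proof}

\subsection{Flips}\label{sect flips}
Let $v$ be an arc of a tagged triangulation $V$ of the orbifold. We can write
$V=\Delta_P$ and $v=\tau_P$ in such a way that $\tau$ \emph{is not a special radius},
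changing $P$ at the enclosed puncture if necessary. The faces on the two sides of
$\tau$ are then of one of the following types, see Figure \ref{fig types}.

\begin{itemize}
\item[(I)] Two different triangles. They form a quadrilateral with consecutive sides
$\alpha_1,\alpha_2,\alpha_3,\alpha_4$. Let $\tau'$ be its other diagonal.
\item[(II)] A triangle and an orbifold monogon. They form a bigon with sides
$\alpha,\beta$ containing one orbifold point. Let $\tau'$ be the loop around this
point based at the other corner.
\item[(III)] The same triangle twice. It is self-folded, with radius $\tau$, loop
$\alpha$, and an enclosed puncture $b$ of isotropy $m>1$.
\item[(IV)] Two orbifold monogons. Then $S_G$ is a sphere with a single puncture $b$,
of isotropy $m$, and $\Delta=\{\tau\}$.
\end{itemize}

The sides named here may coincide or be boundary segments, but none of them is $\tau$.
In types (I) and (II), put $P'=P$. In types (III) and (IV), put $\tau'=\tau$ and let
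$P'$ differ from $P$ exactly at $b$. In all types, set
\[\Delta'=(\Delta\setminus\{\tau\})\cup\{\tau'\},\qquad v'=\tau'_{P'},\qquad
V'=\Delta'_{P'}=(V\setminus\{v\})\cup\{v'\}.\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw (-1,0)--node[above left]{$\alpha_1$}(0,1)--node[above right]{$\alpha_2$}(1,0)
 --node[below right]{$\alpha_3$}(0,-1)--node[below left]{$\alpha_4$}(-1,0);
\draw[very thick] (-1,0)--node[above]{$\tau$}(1,0);
\fill (-1,0) circle (2pt) (1,0) circle (2pt) (0,1) circle (2pt) (0,-1) circle (2pt);
\node at (0,-1.5) {(I)};
\end{scope}
\begin{scope}[xshift=3.5cm]
\draw (0,0) circle (1);
\draw[very thick] (0,-1)..controls(-1.3,0.9) and (1.3,0.9)..(0,-1);
\fill (0,1) circle (2pt) (0,-1) circle (2pt);
\node at (0,0) {$\times$}; \node at (0,0.65) {$\tau$};
\node at (-1.25,0) {$\alpha$}; \node at (1.25,0) {$\beta$};
\node at (0,-1.5) {(II)};
\end{scope}
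\begin{scope}[xshift=7cm]
\draw (0,0) circle (1);
\draw[very thick] (0,-1)--node[right]{$\tau$}(0,0);
\fill (0,0) circle (2pt) (0,-1) circle (2pt);
\node at (0,0.3) {$b$}; \node at (-1.25,0) {$\alpha$};
\node at (0,-1.5) {(III)};
\end{scope}
\begin{scope}[xshift=10.3cm]
\draw (0,0) circle (1);
\draw[very thick] (-1,0) arc (180:360:1 and 0.25);
\draw[very thick,dashed] (1,0) arc (0:180:1 and 0.25);
\fill (0,-0.25) circle (2pt);
\node at (0,0.02) {$b$}; \node at (0.55,-0.42) {$\tau$};
\node at (0,0.72) {$\times$}; \node at (0,-0.72) {$\times$};
\node at (0,-1.5) {(IV)};
\end{scope}
\end{tikzpicture}
\caption{The four types of arcs. Crosses are orbifold points.}
\label{fig types}
\end{figure}

We call $V'$ the \emph{flip} of $V$ at $v$. In \cite[Section 6]{PS}, the flip is
defined by the property in the next lemma.

\begin{Lemma}
The only tagged triangulations containing $V\setminus\{v\}$ are $V$ and $V'$.
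\end{Lemma}

\begin{proof}
Suppose that $\Delta''_{P''}$ contains $V\setminus\{v\}$. Since $\tau$ is not a special
radius, the rule that recovers $\Delta''$ from $\Delta''_{P''}$ shows that $\Delta''$
contains $\Delta\setminus\{\tau\}$. The only arcs inside the region shown in Figure
\ref{fig types} are $\tau$ and $\tau'$, so $\Delta''$ is $\Delta$ or $\Delta'$. The
punctures inside special triangles of $\Delta''$ do not affect the set
$\Delta''_{P''}$. At any other puncture incident to some
$\delta\in\Delta\setminus\{\tau\}$, the tag of $\delta_P$ forces $P''$ to agree with
$P$. The only remaining puncture is $b$, in types (III) and (IV).
\end{proof}

\section{The exchange polynomials of the orbifold}\label{sect exchange}

\subsection{The generalized cluster algebra}
We keep the notation of Subsection \ref{sect flips}. Attach a variable to each arc of
$V$, and write $z_\delta$ for the variable of $\delta_P$. Put $z_\delta=1$ if $\delta$
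is a boundary segment. Put $\rho_\delta=z_r$ if $\delta$ is a special loop with radius
$r$, and $\rho_\delta=1$ otherwise. Finally, put $\hat\delta=z_\delta\rho_\delta$.

\begin{Defn}\label{def poly}
The \emph{exchange polynomial} of $v$ in $V$ is
\[
p_v=\frac{N}{\rho_\tau\,\rho_{\tau'}},\qquad\text{where}\qquad
N=\begin{cases}
\hat\alpha_1\hat\alpha_3+\hat\alpha_2\hat\alpha_4&\text{in type (I)},\\
\hat\alpha^2+\hat\alpha\hat\beta+\hat\beta^2&\text{in type (II)},\\
m\,\hat\alpha&\text{in type (III)},\\
(2m)^2&\text{in type (IV)}.
\end{cases}
\]
Attach $y_1,\dots,y_s$ to the arcs of $T_G$. The \emph{mutation} at $v$ of a pair
$(V,(y_w)_{w\in V})$ replaces $V$ by $V'$ and $y_v$ by $y_{v'}=p_v/y_v$, where $p_v$ is
evaluated at $(y_w)_{w\in V}$. The elements of $\Q(y_1,\dots,y_s)$ produced by
sequences of mutations are the \emph{generalized cluster variables}, and
$\A(S_G,M_G,\Orb)$ is the ring they generate.
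\end{Defn}

Note that $p_v$ does not involve the variable of $v$. Hence each family
$(y_w)_{w\in V}$ generates the field $\Q(y_1,\dots,y_s)$, and so it is algebraically
independent.

Let us check that these are the polynomials listed in \cite[Definition 6.1]{PS}. The
denominator is $1$ unless $\tau$ or $\tau'$ is a special loop, say with radius $r$. In
type (I), the sides are then $r,r,\alpha,\beta$ in cyclic order, so that
$N=z_r(\hat\alpha+\hat\beta)$. The other diagonal has exactly one end at the enclosed
puncture, so it is not a loop. In type (II), we have $\alpha=\beta=r$ and $N=3z_r^2$.
Here $S_G$ is a sphere with two punctures and one orbifold point, and only one of
$\tau,\tau'$ is special by Lemma \ref{lem small}. In both types the denominator is
$z_r$, and we obtain the following list.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l|l}
case in \cite{PS}&type&condition&$p_v$\\\hline
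(a)&IV&&$(2m)^2$\\
(b)(i)&II&$\tau$ or $\tau'$ is special&$3z_r$\\
(b)(ii)&II&neither is special&$\hat\alpha^2+\hat\alpha\hat\beta+\hat\beta^2$\\
(c)&I&$\tau$ is special&$\hat\alpha+\hat\beta$\\
(e)&I&$\tau'$ is special&$\hat\alpha+\hat\beta$\\
(f)&III&&$m\,\hat\alpha$\\
(g)&I&neither is special&$\hat\alpha_1\hat\alpha_3+\hat\alpha_2\hat\alpha_4$
\end{tabular}
\end{center}

The condition in (e) says that $\tau$ and $r$ are the two radii of a bigon around an
ordinary puncture. The remaining case (d) reduces a special radius to its loop, as we
did by changing $P$. The monogon that is set apart in (d) does not occur, by Lemma
\ref{lem small}.

\begin{Remark}
At three points the wording of \cite{PS} has to be read in accordance with the
computations of that paper.
\begin{enumerate}
\item A loop is replaced by a notched radius only around an ordinary puncture. This is
what case (f) and \cite[6.2.5]{PS} require.
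\item Case (b)(ii) is printed without the factors $\rho_\alpha,\rho_\beta$, which are
denoted $\bar\alpha,\bar\beta$ there. They are present in \cite[Lemma 5.7]{PS}, from
which this case is taken.
\item In case (d), the variables of the loop and the radius change places. This
matters only when the loop falls under (b)(i), and it agrees with \cite[6.2.1]{PS}.
\end{enumerate}
\end{Remark}

\subsection{Symmetric hyperbolic structures}
A decorated structure on $(S,M)$ is \emph{symmetric} if it is fixed by $G$. All lifts of
an ordinary or tagged arc $\delta$ of the orbifold then have the same lambda length,
which we denote by $\lambda(\delta)$.

\begin{Prop}\label{prop exchange}
In a symmetric decorated structure, $\lambda(v)\lambda(v')$ is the value of $p_v$ at
$(\lambda(w))_{w\in V}$.
\end{Prop}

\begin{proof}
Replacing the horocycles at $\pi^{-1}(P)$ by their conjugates keeps the structure
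symmetric and has the effect of switching the tags at $P$. So we may assume that
$P=\emptyset$. By Lemma \ref{lem lift} and \eqref{eq loop}, after evaluation we have
$\lambda(\delta)=\lambda(\iota(\delta))\rho_\delta$ for all
$\delta\in\Delta\cup\Delta'$. Thus $\hat\delta$ has the value $\lambda(\delta)$, and in
types (I) and (II) we must show that $\lambda(\tau)\lambda(\tau')=N$. Write
$t=\lambda(\tau)$ and $t'=\lambda(\tau')$.

(I) The quadrilateral lifts to $S$, and then to an ideal quadrilateral in the universal
cover of $S\setminus M$. The claim is (L1).

(II) The bigon is covered three times by a hexagon, which we again lift to the universal
cover. Label its vertices $0,\dots,5$ so that the triangle $024$ lies over $\tau$ and
the triangle $135$ lies over $\tau'$. The sides $01,23,45$ have one lambda length $c$
and the sides $12,34,50$ have one lambda length $d$, where $c,d$ are
$\lambda(\alpha),\lambda(\beta)$ in some order. Let $e$ be the lambda length of the
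diagonal $14$. In the quadrilateral $0124$, (L1) reads $te=tc+td$, so $e=c+d$. In the
quadrilateral $1234$, it reads
\[tt'=d^2+ce=c^2+cd+d^2.\]

(III) A puncture over $b$ is surrounded by $m$ corners, each lying between two lifts of
$\tau$ and opposite a lift of $\alpha$. By (L2), its horocycle has length
$h=m\lambda(\alpha)/t^2$. The arc $v'$ is $\tau$ notched at $b$, so (L3) gives
$\lambda(v)\lambda(v')=ht^2=m\lambda(\alpha)$.

(IV) Every puncture of $S$ is surrounded by $2m$ corners, and all arcs of
$\pi^{-1}(\Delta)$ have lambda length $t$. By (L2), every horocycle has length $h=2m/t$.
The arc $v'$ is $\tau$ notched at both ends, so (L3) gives
$\lambda(v)\lambda(v')=h^2t^2=(2m)^2$.
\end{proof}

\section{Equality of the two algebras}\label{sect main}

We can now prove \cite[Theorem 7.6]{PS}, together with \cite[Proposition 7.5]{PS}, on
which its statement depends.

\begin{Theo}[Paquette--Schiffler]\label{thm main}
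Let $G$ be an admissible group for $(S,M)$ and $T$. If $S$ is closed with exactly one
puncture, assume that $T$ contains at least two orbits. Then every object obtained from
$U$ by orbit mutations is also obtained from $U$ by ordinary mutations, and $F(\X_G)$ is
the set of generalized cluster variables of the orbifold. In particular,
\[\A_G=\A(S_G,M_G,\Orb).\]
\end{Theo}

\begin{proof}
Let $(V,(y_w)_{w\in V})$ be obtained from $(T_G,(y_1,\dots,y_s))$ by a sequence of
mutations. We prove the following by induction on the length of the sequence.
\begin{enumerate}
\item The triangulation $\widetilde V$ is reachable.
\item We have $y_w=F(x_\gamma)$ for every $w\in V$ and every lift $\gamma$ of $w$.
\item The corresponding sequence of orbit mutations takes $U$ to $U_{\widetilde V}$.
\end{enumerate}
For the empty sequence this holds because $\widetilde{T_G}=T$. Assume that it holds for
$V$, and let $V'$ be the flip of $V$ at $v$. By Lemma \ref{lem lift}, $\widetilde{V'}$ is
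a $G$-stable tagged triangulation.

(1) Only the closed surfaces with one puncture need an argument. For these, $V$ has
$s\ge2$ arcs. So $\widetilde{V'}$ shares an arc with $\widetilde V$ and has the same tag.

(2) Given positive numbers $\mathbf{t}=(t_1,\dots,t_s)$, consider the decorated structure
in which the arcs of the $i$-th orbit of $T$ have lambda length $t_i$. It is symmetric by
the uniqueness in (L4), and $\lambda(\gamma)=F(x_\gamma)(\mathbf{t})$ for every reachable
$\gamma$. Let $\gamma'$ be a lift of $v'$. By Proposition \ref{prop exchange} and the
induction hypothesis, the Laurent polynomials $y_v\,F(x_{\gamma'})$ and
$p_v((y_w)_{w\in V})$ agree at $\mathbf{t}$. Since $\mathbf{t}$ is arbitrary, they are
equal, and $F(x_{\gamma'})=y_{v'}$.

(3) Write $U_{\widetilde V}=D\oplus Y$, where $Y$ corresponds to the lifts of $v$. By (C1)
and \eqref{eq equivariant}, $U_{\widetilde{V'}}$ is a $G$-stable cluster-tilting object
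having $D$ as a summand. If it were $U_{\widetilde V}$, then $v$ and $v'$ would have the
same lifts, and (2) would give $y_v^2=p_v$. This is impossible, because the $y_w$ are
algebraically independent and $p_v$ does not involve $y_v$. Proposition \ref{prop unique}
now shows that $U_{\widetilde{V'}}=\mu_Y(U_{\widetilde V})$.

This completes the induction. By Lemma \ref{lem lift} and \eqref{eq equivariant}, the
orbits of indecomposable summands of $U_{\widetilde V}$ are in bijection with the arcs of
$V$, so every sequence of orbit mutations occurs in (3). The first assertion follows from
(1) and (3), and the second from (2) and (3).
\end{proof}

\begin{Exam}
Let $S$ be the sphere with four punctures, triangulated by one triangle whose three sides
are loops of self-folded triangles, and let $G$ be the rotation group of order $3$. The
quotient is a sphere with an ordinary puncture, a puncture of isotropy $3$ and an orbifold
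point. Attach $y_1$ to its special loop and $y_2$ to the radius. Mutating alternately at
the two arcs, starting with the first, we meet the types (II), (III), (II), (II), (III),
(II), and we obtain
\[\frac{3y_2}{y_1},\quad\frac{9}{y_1},\quad\frac{9}{y_2},\quad\frac{3y_1}{y_2},\quad
y_1,\quad y_2.\]
These are the six variables found in \cite[6.2.1]{PS}. By Theorem \ref{thm main}, they
make up $F(\X_G)$.
\end{Exam}

\end{document}
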